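# The Exact Noise Limit for Classical Probes of a Gravitational Cat State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how closely a test mass can follow the Newtonian force of a gravitational two-state (G2S) system when the two are linked only by classical information. The relevant quantities are the impulse $\pm\kappa$ received by the test mass, the variance $N$ of its record, and the visibility $V$ left to the cat state. The known noise thresholds for this system assume dynamics that is local in time. We allow arbitrary memory, noise statistics and duration. We find that (i) every classical probe reproducing the Newtonian impulse obeys $N\ge\kappa^2\Phi(V)\ge 2\kappa^2V/(1-V)$, where $\Phi$ is given explicitly by the lowest Mathieu eigenvalue; (ii) the first bound is *exact*, as an explicit measurement-and-feedback probe adds precisely this much noise; (iii) the Markovian threshold is recovered at high visibility, but *probes with memory undercut it by an unbounded factor* at low visibility; (iv) a quantum oscillator probe violates the bound, at a suitable time, *for every coupling, tunneling rate and temperature*. The limit can also be tested with displaced thermal states, measuring one body per run.

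## 1. Introduction

A mass in a superposition of two locations pulls a nearby test mass in one of two directions. A classical device that conveys this pull must learn something about the location. If it learns little, the force it applies is noisy. If it learns much, the superposition is destroyed. In this work we find the exact form of this compromise. We first recall the setting and the known results, and then say what we mean by a classical probe.

### 1.1 Backdrop: cat states and their probes

Anastopoulos and Hu [1] modeled a gravitational cat state by a mass in a double well and examined two probes of its force. Their classical probe is a rapid sequence of projective measurements, whose record jumps between two values $\pm f_0$. Their quantum probe is a harmonic oscillator, which they studied at strong coupling, treating tunneling perturbatively. They proposed the system as a place to compare standard physics with its alternatives. Experimental prospects were assessed in Ref. [2].

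The projective probe is only one classical probe among many, and it leaves the cat state no coherence. To decide whether an observation requires a quantum link between the masses, one needs the best performance of *all* classical probes.

### 1.2 Noise from a classical mediator

A mediator restricted to local operations and classical communication (LOCC) cannot entangle two masses [3]. Kafri, Taylor and Milburn showed that it must add noise, and built a model of it from continuous measurement and feedback [4]. Classical-quantum theories obey a related trade-off between decoherence and diffusion [5].

The closest work to ours is that of Fabiano, Fujita, Matsumura and Carney [6]. They obtain minimal noise rates for non-entangling models, including the case of a two-state system coupled to an oscillator. They do not assume Gaussian noise, but they do assume Galilean invariance and a time-local Lindblad equation, and their bounds concern initial rates. The thresholds of Refs. [7, 8, 9] also refer to Markovian noise.

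Finite-time results exist for other systems. Lami, Pedernales and Plenio bounded the LOCC simulation of coupled oscillators using ensembles of coherent states [10]. Feng and Vedral found exact simulation distances for two qubits, within classes of population-preserving maps [11].

For the system of Ref. [1], revivals of visibility were proposed as a quantum signature [12], but classical models can also produce revivals [13]. An entanglement witness was given in Ref. [14]. To our knowledge, the exact classical limit at finite time has not been found.

### 1.3 What should count as a classical probe?

We call a probe *classical* if it takes every product state of the G2S system and the test mass to a separable state. This includes all LOCC processes. Their devices may store classical or quantum information locally for any length of time, and may act in any way on the local dynamics, including the tunneling.

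The optimal probe will turn out to be a simple LOCC process. The answer is therefore the same for every definition lying between LOCC and ours.

### 1.4 The present study

We derive a lower bound on the noise of any classical probe and construct a probe that attains it. The projective probe of Ref. [1] is one end of the resulting curve, and the Markovian threshold is its asymptote at the other end.

Several ingredients are borrowed. Mathieu functions are known to give the minimum-uncertainty states of angle and angular momentum [15]. Separability criteria have been built from local uncertainty relations, including relations for modular variables [16]. Feedback as a model of gravity comes from Ref. [4], and the use of Gaussian ensembles to test it comes from Ref. [10]. The new results are the exact trade-off, the probe that attains it, and their consequences for memory and tunneling.

### 1.5 Organization of this paper

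Sec. 2 defines the observables and proves the bound. Sec. 3 constructs the optimal classical probe and compares it with Markovian models. Sec. 4 treats the quantum probe. Sec. 5 discusses the scope of the results. The longer proofs are in the appendices. We set $\hbar=1$.

## 2. Correlations of force and coherence

### 2.1 The two-state system and the test mass

Let $|\pm\rangle$ be the states localized in the two wells, with $\hat\sigma_3|\pm\rangle=\pm|\pm\rangle$. A test mass $m_0$ in a trap of frequency $\omega$ feels the force $f_0\hat\sigma_3$. Standard quantum mechanics gives the Hamiltonian [1]

$$\hat H=\nu\hat\sigma_1+\omega\hat a^\dagger\hat a-f_0\hat\sigma_3\hat x, \tag{1}$$

where $\nu$ is the tunneling rate.

We work in the interaction picture of the free oscillator and write $\hat q(t)=\sqrt{m_0\omega}\,\hat x(t)$. For $\nu=0$, the commutator of the interaction terms at two times is a number. Up to a phase, the evolution over a time $T$ is then

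$$\hat U=e^{i\kappa\hat\sigma_3\hat X},\qquad \hat X=\hat q(T/2),\qquad \kappa=\frac{2f_0\sin(\omega T/2)}{\sqrt{m_0\omega^3}}. \tag{2}$$

We take $\kappa>0$. We denote by $\hat P$ the quadrature conjugate to $\hat X$, and we set $\hat S=2|+\rangle\langle-|=\hat\sigma_1+i\hat\sigma_2$. Then

$$\hat U^\dagger\hat P\hat U=\hat P+\kappa\hat\sigma_3,\qquad \hat U^\dagger\hat S\hat U=\hat S\,e^{-2i\kappa\hat X}. \tag{3}$$

The first equation gives the impulse on the test mass. The second gives the reaction, a phase between the branches of the cat state that depends on where the test mass is.

### 2.2 Signal, noise and visibility

Eq. (3) suggests three quantities, defined for any final state with finite $\langle\hat P^2\rangle$:

$$M=\langle\hat\sigma_3\hat P\rangle,\qquad N=\langle(\hat P-M\hat\sigma_3)^2\rangle=\langle\hat P^2\rangle-M^2,\qquad V=|\langle\hat S e^{2i\kappa\hat X}\rangle|. \tag{4}$$

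Here $M$ is the recorded impulse and $N$ is the noise in the record. $V$ is the visibility of the cat state once the Newtonian phase has been accounted for.

Suppose that the G2S system starts in $(|+\rangle+|-\rangle)/\sqrt2$, and the test mass in any state with $\langle\hat P^2\rangle=N_0$. The evolution (2) gives

$$M=\kappa,\qquad N=N_0,\qquad V=1. \tag{5}$$

We call $\Delta=N-N_0$ the *added noise* of a probe.

### 2.3 An uncertainty relation

Consider the operator $-\partial_\theta^2-\lambda\cos\theta$ on the circle, with $\lambda\ge0$. Let $\varphi(\theta)$ be its normalized ground state, which is even and positive. The eigenvalue is $E(\lambda)=\frac14a_0(2\lambda)$, where $a_0$ is the lowest Mathieu characteristic value. The ground-state averages of $\cos\theta$ and of $-\partial_\theta^2$ are

$$C=-E'(\lambda),\qquad w=E(\lambda)-\lambda E'(\lambda). \tag{6}$$

In Appendix A we show that Eq. (6) defines an increasing function $w(C)$ on $[0,1)$ with the following properties.

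(a) Any state with $\hat P$-variance $W$ and $|\langle e^{2i\kappa\hat X}\rangle|=C$ satisfies $W\ge4\kappa^2w(C)$.

(b) $w$ is a convex function of $C^2$, and $w=\frac12C^2+O(C^4)$.

(c) For $0<C<1$,

$$\frac{C^2}{1-C^2}\le4w(C)\le\frac{1}{2\ln(1/C)}. \tag{7}$$

Convexity in $C$ would follow from the variational principle alone. We need the stronger property (b), which ensures that nothing is gained by mixing strategies.

### 2.4 Correlations in a separable state

For $M\neq0$ and $0\le V<1$, define

$$\mathcal N(M,\kappa,V)=\min_{\substack{0\le r,\,C<1\\ rC=V}}\left[M^2\frac{r^2}{1-r^2}+4\kappa^2w(C)\right], \tag{8}$$

and set $\mathcal N=\infty$ for $V\ge1$. Our first result is that *every separable state with $M\ne0$, and hence the output of every classical probe with $M\neq0$, satisfies*

$$N\ \ge\ \mathcal N(M,\kappa,V)\ \ge\ 2|M|\kappa\,\frac{V}{1-V}. \tag{9}$$

To prove this, we write the state as an average of pure product states over a probability measure [17], and denote that average by a bar. In each product state let

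$$z=\langle\hat\sigma_3\rangle,\quad r=|\langle\hat S\rangle|,\quad p=\langle\hat P\rangle,\quad W=\langle\hat P^2\rangle-p^2,\quad C=|\langle e^{2i\kappa\hat X}\rangle|.$$

We have $r^2+z^2\le1$. Also $C<1$, because $e^{2i\kappa\hat X}$ has no normalizable eigenvector. Define $r_*^2=1-\overline{z^2}$ and $C_*^2=\overline{C^2}$. The Cauchy–Schwarz inequality gives

$$M^2=(\overline{zp})^2\le(1-r_*^2)\,\overline{p^2},\qquad V\le\overline{rC}\le r_*C_*. \tag{10}$$

In particular $r_*<1$. Properties (a) and (b), with Jensen's inequality, give $\overline W\ge4\kappa^2w(C_*)$. Therefore

$$N=\overline{p^2}-M^2+\overline W\ \ge\ M^2\frac{r_*^2}{1-r_*^2}+4\kappa^2w(C_*). \tag{11}$$

Both terms are increasing functions, so we may lower $r_*$ and $C_*$ until their product equals $V$. This proves the first inequality in (9).

For the second, we use Eq. (7) and the inequality of arithmetic and geometric means. The bracket in (8) is then at least

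$$\frac{2|M|\kappa\,rC}{\sqrt{(1-r^2)(1-C^2)}},$$

and $(1-r^2)(1-C^2)\le(1-rC)^2$. This completes the proof.

The argument used only the inequality $r^2+z^2\le1$ on one side and a canonical pair on the other. It applies unchanged to any observables with these properties.

## 3. Classical probes: the least fluctuating force

### 3.1 The optimal probe

We now show that *the first bound in (9) cannot be improved for any $M\neq0$, $\kappa$ and $V<1$*. Let $r$ and $C$ be the minimizers in (8). Let $z=\sqrt{1-r^2}$, and let $\varphi$ be the ground state belonging to $C$. The probe performs two commuting steps.

1. It measures the location of the G2S system unsharply, with outcomes $b=\pm1$ and operators $\hat K_b=\sqrt{(1+bz\hat\sigma_3)/2}$. It then gives the test mass the impulse $bM/z$.
2. It measures $2\kappa\hat X$ modulo $2\pi$, with outcomes $\theta\in[0,2\pi)$ and operators $\varphi(2\kappa\hat X-\theta)$. It then rotates the G2S system by $e^{i\theta\hat\sigma_3/2}$.

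This is an LOCC process with one message in each direction. Its Kraus operators are

$$\hat A_{b\theta}=e^{i\theta\hat\sigma_3/2}\hat K_b\otimes e^{ibM\hat X/z}\varphi(2\kappa\hat X-\theta), \tag{12}$$

and they satisfy $\sum_b\int d\theta\,\hat A_{b\theta}^\dagger\hat A_{b\theta}=1$.

Write $\varphi(\theta)=(2\pi)^{-1/2}\sum_n\psi_ne^{in\theta}$. For a function of $\hat\sigma_3$ and $\hat P$, the integral over $\theta$ removes all terms off-diagonal in $n$. In the Heisenberg picture,

$$F(\hat\sigma_3,\hat P)\ \longmapsto\ \sum_{b,n}\frac{1+bz\hat\sigma_3}{2}\,\psi_n^2\;F\Big(\hat\sigma_3,\ \hat P+\frac{bM}{z}+2\kappa n\Big). \tag{13}$$

In each branch the test mass thus receives two independent kicks. The first has mean $M\sigma_3$ and variance $M^2r^2/(1-r^2)$. The second has mean zero and variance $4\kappa^2\sum_nn^2\psi_n^2=4\kappa^2w(C)$.

Next, $\hat K_b\hat S\hat K_b=\frac r2\hat S$ and $\int\varphi^2e^{i\theta}d\theta=C$. Hence, for any bounded function $g$,

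$$\hat S\,g(\hat X)\ \longmapsto\ rC\,\hat S\,e^{-2i\kappa\hat X}g(\hat X). \tag{14}$$

This is the Newtonian phase of Eq. (3), with visibility $rC=V$.

*For every initial state of the test mass, this probe yields the signal $M$, the visibility $V$, and the added noise $\Delta=\mathcal N(M,\kappa,V)$.* Since $N_0$ can be arbitrarily small, $\mathcal N$ is the exact infimum of $N$ over all classical probes.

Conversely, consider any classical probe whose $M$, $V$ and $\Delta$ do not depend on the initial state of the test mass. Letting $N_0\to0$ in (9) gives $\Delta\ge\mathcal N$. Sec. 4.1 bounds the added noise without this independence assumption.

### 3.2 The trade-off curve

For $0<V<1$, the bracket in (8) diverges as $r\to1$ or $C\to1$, so its minimum is a stationary point. Eq. (6) gives $dw/dC=\lambda$, and the stationarity condition is

$$\frac{r}{1-r^2}=\frac{\kappa}{|M|}\sqrt{2\lambda C(\lambda)}. \tag{15}$$

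As $\lambda$ runs from $0$ to $\infty$, both $r$ and $C$ increase continuously from $0$ to $1$. Each $V$ therefore corresponds to one $\lambda$, and $\mathcal N$ is continuous.

For a probe that reproduces the Newtonian impulse, $M=\kappa$, we write $\mathcal N=\kappa^2\Phi(V)$. The exact curve is

$$V=r(\lambda)\,C(\lambda),\qquad \Phi=\frac{r(\lambda)^2}{1-r(\lambda)^2}+4\big[E(\lambda)-\lambda E'(\lambda)\big]. \tag{16}$$

Eq. (9) bounds it from below. The trial values $r=C=\sqrt V$, with Eq. (7), bound it from above:

$$\frac{2V}{1-V}\le\Phi(V)\le\frac{V}{1-V}+\frac1{\ln(1/V)}. \tag{17}$$

In particular, the noise $N$ exceeds the squared signal whenever $V>1/3$.

At small $V$, property (b) gives $\Phi\ge r^2+2C^2\ge2\sqrt2\,V$. The trial values $r^2=2C^2=\sqrt2\,V$ match this, so

$$\Phi(V)=2\sqrt2\,V+O(V^2). \tag{18}$$

At the endpoint $V=\Phi=0$, step 1 is a projective measurement followed by the force $\pm f_0$. This is the classical probe of Ref. [1] in the absence of tunneling.

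### 3.3 Relation to Markovian noise

Let $\omega T\ll1$ and use physical units of momentum, so that $\kappa=f_0T$. A Markovian probe with dephasing rate $\Gamma$ and momentum diffusion rate $D$ has $V=e^{-\Gamma T}$ and $\Delta=DT$. As $T\to0$, the bound $\Delta\ge\kappa^2\Phi(V)$ becomes

$$\Gamma D\ge2f_0^2. \tag{19}$$

This is the familiar type of threshold [4, 6, 7]. Expressed through finite-time data, it reads

$$\Delta\ge\frac{2\kappa^2}{\ln(1/V)}. \tag{20}$$

We can now decide how much of (20) survives without the Markov assumption. Since $1/\ell-1/2<1/(e^\ell-1)<1/\ell$ for $\ell>0$, Eq. (17) gives

$$\frac{2}{\ln(1/V)}-1<\Phi(V)<\frac{2}{\ln(1/V)}. \tag{21}$$

Thus *a classical probe violates (20) at every visibility $0<V<1$, but none can gain as much as $\kappa^2$*. The relative gain is negligible as $V\to1$. By Eq. (18), the ratio of the Markovian threshold to the true one diverges as $V\to0$.

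The memory of the optimal probe is easy to identify. For $M=\kappa$, the impulse of step 1 can be delivered by a constant force $bf_0/z$ acting throughout $[0,T]$. Its mean in each branch is the Newtonian force at every instant. Its covariance in each branch is $f_0^2r^2/(1-r^2)$ for any two times, and does not decay at all.

A gain also requires a non-Gaussian record. Consider a separable state with $\langle\hat\sigma_3\rangle=0$, and let $p_\pm(P)$ be the densities of $\hat P$ conditional on $\sigma_3=\pm1$. If $\xi(P)$ is the wave function of the test mass in a product component, then $p_\pm=\overline{(1\pm z)|\xi|^2}$. Using $r\le\sqrt{(1+z)(1-z)}$ and the Cauchy–Schwarz inequality,

$$V\le\int dP\ \overline{r\,|\xi(P-\kappa)\,\xi(P+\kappa)|}\ \le\int dP\,\sqrt{p_+(P-\kappa)\,p_-(P+\kappa)}. \tag{22}$$

For Gaussian $p_\pm$ with means $\pm\kappa$ and variance $N$, the last integral equals $e^{-2\kappa^2/N}$. Such records obey $N\ge2\kappa^2/\ln(1/V)$, whatever the memory of the probe.

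## 4. The quantum oscillator probe

### 4.1 Vanishing tunneling rate: a test on one body at a time

The quantum values (5) violate (9) for every $\kappa$ and $N_0$. However, the quantities (4) require joint readout, and $N$ includes the initial noise of the test mass. Both features can be removed.

In each run we draw a sign $a=\pm1$ with equal probabilities, and two independent centered Gaussian numbers $x_0,p_0$ of variance $s$. The test mass is prepared in a thermal state with quadrature variance $u=\bar n+\frac12$, displaced by $(x_0,p_0)$. There are two kinds of run.

- In a *force run*, the G2S system starts in $|a\rangle$ and only $\hat P$ is measured.
- In an *interference run*, it starts in $(|+\rangle+a|-\rangle)/\sqrt2$ and only $\hat\sigma_1$ or $\hat\sigma_2$ is measured.

With $\mathbb E$ the average over preparations, we define

$$M_1=\mathbb E\big[a\langle\hat P-p_0\rangle\big],\quad N_1=\mathbb E\big\langle(\hat P-p_0)^2\big\rangle-M_1^2,\quad V_1=\Big|\mathbb E\big[a\,e^{2i\kappa x_0}\langle\hat S\rangle\big]\Big|. \tag{23}$$

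Here we assume that the probe is one fixed quantum channel, with no access to the preparation except through the state it receives. We also assume that it remains non-entangling when each body is entangled with a local spectator. Every LOCC channel has this property. Appendix B shows that *all such probes with $M_1\ne0$ obey*

$$N_1-u_s\ \ge\ \mathcal N\big(M_1,\ \tau\kappa,\ e^{2\kappa^2u_s}V_1\big), \tag{24}$$

where, with $\Sigma=s+u$,

$$\tau=\frac{s^2}{\Sigma^2-\frac14},\qquad u_s=\frac{s\,(\Sigma u-\frac14)}{\Sigma^2-\frac14}. \tag{25}$$

As $s\to\infty$, we have $\tau\to1$ and $\delta=u-u_s\to0$.

Consider now the evolution (2) followed by local noise. Let the noise consist of an independent zero-mean kick of variance $\Delta$, and dephasing by a factor $0<v\le1$. Then $M_1=\kappa$, $N_1=u+\Delta$ and $V_1=ve^{-2\kappa^2u}$. Condition (24) becomes

$$\Delta+\delta\ge\mathcal N\big(\kappa,\ \tau\kappa,\ ve^{-2\kappa^2\delta}\big). \tag{26}$$

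If $\Delta<\kappa^2\Phi(v)$, this fails for all large enough $s$. This follows from the continuity of $\mathcal N$ for $v<1$, and from (9) for $v=1$.

If $\Delta\ge\kappa^2\Phi(v)$, take the probe (12) and add a random kick to make up the difference. By Eqs. (13) and (14), it gives the same $M_1$, $N_1$ and $V_1$ for every $s$.

Hence, *at any temperature, these data can exclude all classical channels if and only if $\Delta<\kappa^2\Phi(v)$.*

### 4.2 Finite tunneling rate

The bound (9) makes no reference to the dynamics, so it holds in the presence of tunneling. It remains to see whether the quantum probe still violates it.

Let the G2S system start in $(|+\rangle+|-\rangle)/\sqrt2$ and the oscillator in a thermal state. Let them evolve under the full Hamiltonian (1), and define

$$\eta=(2\bar n+1)\,|\nu|\,T.$$

In Appendix C we prove that for $0<\omega T\le\pi$, and for all values of the coupling,

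$$V\ge1-4\eta^2,\qquad M\ge\kappa\,(1-2\eta-2\sqrt2\,\eta^2),\qquad N(1-V)\le2\kappa^2\eta^2(1+2\sqrt2\,\eta)^2. \tag{27}$$

For $\eta\le\frac14$ these give

$$N(1-V)<0.37\,\kappa^2,\qquad 2M\kappa V>0.48\,\kappa^2, \tag{28}$$

which contradicts (9). Therefore *no classical probe reproduces the quantum probe at any time $T>0$ with $\omega T\le\pi$ and $(2\bar n+1)|\nu|T\le\frac14$*. Such times exist for every coupling, tunneling rate and temperature.

## 5. Discussions

**1. Action and reaction.** The two terms in Eq. (8) have separate origins. The first is the cost of conveying the force while learning little about the branch, and expresses the duality between path information and visibility [18]. The second is the cost of conveying the reaction, which requires measuring the test mass. Reproducing only the force, at visibility $V$, costs $\kappa^2V^2/(1-V^2)$ with step 1 alone. As $V\to1$ this is a quarter of the full amount, so an experiment gains by verifying the Newtonian phase as well.

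**2. Comparison with alternative theories.** A measurement below $\kappa^2\Phi(V)$ excludes every non-entangling account of the interaction, subject in Sec. 4.1 to the channel assumptions stated there. No hypothesis about correlation times is needed. A measurement between $\kappa^2\Phi(V)$ and the value (20) excludes Markovian accounts but leaves a classical one available. Some theories with a classical gravitational field can entangle through nonlocal couplings [9, 19]. They are outside our class whenever they do so.

**3. Weak coupling.** The strong coupling required in Ref. [1] is needed to resolve the branches in a single run. It is not needed to tell a quantum probe from a classical one. The price of weak coupling is statistical, since resolving $M$ alone takes of order $N/\kappa^2$ runs. We make no claim about experimental feasibility.

**4. Limits of the analysis.** The quantum predictions use the Hamiltonian (1), so the displacements of the test mass, including those of Sec. 4.1, must stay in the region where the force is uniform. The optimal probe is tailored to a prescribed duration $T$. We have not determined the additional constraints on a single process that is tested at many durations.

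## Appendix A. Properties of the function $w$

The ground state is nondegenerate, so $E$ and $\varphi$ are analytic in $\lambda$. For $\lambda>0$, the Perron–Frobenius theorem gives $\psi_n=\psi_{-n}>0$. The coefficients satisfy

$$(n^2-E)\psi_n=\tfrac\lambda2(\psi_{n-1}+\psi_{n+1}),\qquad \sum_n\psi_n^2=1,\qquad C=\sum_n\psi_n\psi_{n+1}. \tag{A1}$$

*Monotone ratios.* Let $\rho_n=\psi_n/\psi_{n-1}$. The equation for $n=0$, together with $E\ge-\lambda$, gives $\rho_1\le1$. For $n\ge1$,

$$\rho_n^{-1}+\rho_{n+1}=2(n^2-E)/\lambda. \tag{A2}$$

Suppose that $\rho_{n+1}\ge\rho_n$ for some $n\ge1$. The right side of (A2) increases with $n$, so $\rho_{n+2}>\rho_{n+1}$, and by induction the sequence increases from then on. It cannot exceed $1$, because $\psi$ is normalizable. The left side of (A2) then stays bounded while the right side diverges, which is impossible.

Hence $\rho_n$ decreases for $n\ge1$. Since $\rho_{1-n}=1/\rho_n$ and $\rho_1\le1$, it is nonincreasing on all the integers.

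*Convexity.* Define

$$A_n=\sum_{k\le n}\psi_k^2\,(\rho_k^{-1}-C),\qquad B_n=\sum_{k\le n}\psi_k^2\,(\rho_{k+1}-C).$$

Both $\rho_k^{-1}$ and $\rho_{k+1}$ have mean $C$ with respect to the weights $\psi_k^2$. The first is nondecreasing and the second is nonincreasing, so $A_n\le0\le B_n$. The difference telescopes to $B_n-A_n=\psi_n\psi_{n+1}$. Thus $J_n=A_n+B_n$ obeys

$$|J_n|\le\psi_n\psi_{n+1}. \tag{A3}$$

Let a dot denote $d/d\lambda$. We differentiate the recurrence in (A1), use $\dot E=-C$, and multiply by $2\psi_n$. Eliminating $n^2-E$ by the recurrence and summing up to $n$, we find

$$\lambda\,(\psi_{n+1}\dot\psi_n-\psi_n\dot\psi_{n+1})=J_n. \tag{A4}$$

Put $l_n=\dot\psi_n/\psi_n$. Since $\sum_n\psi_n\dot\psi_n=0$,

$$\dot C=\sum_nl_n(J_n-J_{n-1})=\sum_n(l_n-l_{n+1})J_n=\frac1\lambda\sum_n\frac{J_n^2}{\psi_n\psi_{n+1}}. \tag{A5}$$

The boundary terms in the summation by parts vanish, because (A3) bounds them by $|\dot\psi_n|\psi_{n\pm1}$. The $J_n$ cannot all vanish, since $\varphi$ is not an eigenfunction of $\cos\theta$. Eqs. (A3) and (A5) then give

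$$0<\dot C\le C/\lambda. \tag{A6}$$

So $C$ increases strictly, and $\lambda/C$ is nondecreasing.

Trial states concentrated near $\theta=0$ show that $-E/\lambda\to1$ as $\lambda\to\infty$. Since $-E/\lambda\le C<1$ and $C(0)=0$, the range of $C$ is $[0,1)$. Eq. (6) gives $\dot w=\lambda\dot C$, and therefore

$$\frac{dw}{d(C^2)}=\frac{\lambda}{2C}.$$

This is positive and nondecreasing. Perturbation theory gives $E=-\lambda^2/2+O(\lambda^4)$, and hence $w=C^2/2+O(C^4)$. This proves (b).

*The uncertainty relation.* By a displacement in phase space we may assume $\langle\hat P\rangle=0$ and $\langle e^{2i\kappa\hat X}\rangle=C$. Put $\theta=2\kappa X$ on the real line, and extend $\varphi$ periodically. For smooth $g$ of compact support, integration by parts gives

$$\int d\theta\,\big[|g'|^2-(\lambda\cos\theta+E)|g|^2\big]=\int d\theta\,\varphi^2\,|(g/\varphi)'|^2\ge0. \tag{A7}$$

By density and linearity, $W/4\kappa^2\ge E(\lambda)+\lambda C$ for all states, pure or mixed, and all $\lambda\ge0$. Choosing the $\lambda$ that belongs to $C$ proves (a).

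*Elementary bounds.* In the state $\varphi$, the Robertson inequality for $-i\partial_\theta$ and $\sin\theta$ reads $w\,\langle\sin^2\theta\rangle\ge C^2/4$. Also $\langle\sin^2\theta\rangle\le1-C^2$. This gives the lower bound in (7). A pure Gaussian state with variances $W$ in $\hat P$ and $1/4W$ in $\hat X$ has $C=e^{-\kappa^2/2W}$. Applying (a) to it gives the upper bound.

## Appendix B. The bound for displaced thermal states

We represent the random preparations as measurements on two fictitious spectators, marked by primes.

The G2S system and its spectator start in $(|{+}{+}\rangle+|{-}{-}\rangle)/\sqrt2$. Measuring $\hat\sigma_3'$ with outcome $a$ prepares a force run. Measuring $\hat\sigma_1'$ with outcome $a$ prepares an interference run.

The test mass and its spectator start in a two-mode squeezed vacuum. Its quadrature variances are $\Sigma$, and

$$\langle\hat X\hat X'\rangle=-\langle\hat P\hat P'\rangle=k,\qquad k^2=\Sigma^2-\tfrac14.$$

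We measure $\hat X'$ and $\hat P'$ jointly, with added Gaussian noise of variance $h=(\Sigma u-\frac14)/s$ in each. This is a heterodyne measurement followed by classical noise, because

$$s\,(h-\tfrac12)=(u-\tfrac12)(s+u+\tfrac12)\ge0.$$

Note that $\Sigma+h=k^2/s$, and put $\gamma=s/k$. Given the outcomes $(y_1,y_2)$, the test mass is in a Gaussian state with means $(x_0,p_0)=(\gamma y_1,-\gamma y_2)$ and variances $\Sigma-k^2/(\Sigma+h)=u$. The means have variance $\gamma^2(\Sigma+h)=s$. This is the required ensemble. Moreover, $\gamma^2=\tau$ and $\gamma^2h=u_s$.

The spectator measurements commute with the action of the probe, so we postpone them to the end. The state just before them is separable between the two bodies, each taken with its spectator. Define the canonical pair

$$\tilde X=\hat X'/\gamma,\qquad \tilde P=\hat P+\gamma\hat P'.$$

Averaging over the measurement noise, we obtain

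$$M_1=\langle\hat\sigma_3'\tilde P\rangle,\qquad N_1=\langle\tilde P^2\rangle-M_1^2+u_s,\qquad V_1=e^{-2\kappa^2u_s}\,\big|\langle\hat S\hat\sigma_1'\,e^{2i\tau\kappa\tilde X}\rangle\big|. \tag{B1}$$

For every real $\alpha$, the Hermitian part of $e^{i\alpha}\hat S\hat\sigma_1'$ squares to the identity and anticommutes with $\hat\sigma_3'$. Hence $|\langle\hat S\hat\sigma_1'\rangle|^2+\langle\hat\sigma_3'\rangle^2\le1$ in every state. Property (a) applies to the reduced state of the mode $(\tilde X,\tilde P)$. The proof of Sec. 2.4 therefore applies with $\kappa$ replaced by $\tau\kappa$, and gives Eq. (24).

## Appendix C. Evolution with tunneling

We purify the thermal state and call the full initial vector $\chi_0$. Let $\hat U_t=e^{i\hat\sigma_3\hat Y_t}$, with $\hat Y_t=\kappa_t\hat q(t/2)$, be the operator (2) for duration $t$. For $t\le T\le\pi/\omega$ we have $0\le\kappa_t\le\kappa$.

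Up to a phase, the state at time $t$ is $\hat U_t\chi(t)$, where

$$i\,\partial_t\chi=\nu\hat Q_t\chi,\qquad \hat Q_t=\hat U_t^\dagger\hat\sigma_1\hat U_t=\tfrac12\big(\hat Se^{-2i\hat Y_t}+\hat S^\dagger e^{2i\hat Y_t}\big). \tag{C1}$$

Write $\chi=\chi(T)$. Eq. (3) gives

$$V\ge\langle\chi|\hat\sigma_1|\chi\rangle,\qquad M=\kappa+\langle\chi|\hat\sigma_3\hat P|\chi\rangle,\qquad N=\|\hat P\chi\|^2-(M-\kappa)^2. \tag{C2}$$

Since $\hat Q_t^2=1$,

$$\|(\hat Q_t-1)\chi_0\|^2=2\big(1-e^{-2u\kappa_t^2}\big)\le\min(4u\kappa^2,\,2).$$

Let $\epsilon=\|\chi-e^{-i\nu T}\chi_0\|$. Duhamel's formula bounds it by $|\nu|\int_0^T\|(\hat Q_t-1)\chi_0\|\,dt$. With $\eta=2u|\nu|T\ge|\nu|T$, this gives

$$\epsilon\sqrt u\le\eta\kappa,\qquad \epsilon\le\sqrt2\,\eta. \tag{C3}$$

The commutator $[\hat P,\hat Y_t]$ is a number of modulus at most $\kappa$, so $\|[\hat P,\hat Q_t]\|\le2\kappa$. The evolution (C1) therefore preserves the domain of $\hat P$. Applying Duhamel's formula to $\hat P\chi(t)$, we find

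$$\|\hat P\chi\|\le\sqrt u+2\eta\kappa,\qquad\text{and so}\qquad \epsilon\,\|\hat P\chi\|\le\kappa\eta\,(1+2\sqrt2\,\eta). \tag{C4}$$

Because $\hat\sigma_1\chi_0=\chi_0$, the component of $\chi$ with $\sigma_1=-1$ has norm at most $\epsilon$. Hence $1-V\le2\epsilon^2$. Because $\langle\chi_0|\hat\sigma_3\hat P|\chi_0\rangle=0$, we have $|M-\kappa|\le\epsilon\,(\|\hat P\chi\|+\sqrt u)$. Finally, $N(1-V)\le2\epsilon^2\|\hat P\chi\|^2$. Substituting (C3) and (C4) into these three estimates gives Eq. (27).
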